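\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gr}{\mathfrak{r}}
\newcommand{\bH}{\mathbf{H}}
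\newcommand{\Nr}{\mathrm{n}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title[Deficiency Indices of Quantum Graphs]{Disjoint Rays, Spanning Forests and\\ Deficiency Indices of Infinite Quantum Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which deficiency indices the minimal Kirchhoff Laplacian can have on an arbitrary infinite, locally finite graph. The answer is given by the maximal number of \emph{disjoint rays}, that is, by the number of graph ends counted with their degrees. All values from zero up to this number occur, and no others; under the constraint of finite volume the smallest value is the number of ends. The upper bound follows from a Menger-type theorem for Hermitian matrices on graphs, which estimates deficiency indices by the number of disjoint rays of finite intrinsic length. The self-adjointness tests of Carleman, Gaffney and Glazman--Povzner--Wienholtz type are the case in which there is no such ray. If the metric graph is dominated by a spanning forest, we compute the indices and describe all self-adjoint extensions. In particular, for lacunary edge lengths the indices equal the number of trees in the \emph{minimal spanning forest}.
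\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

The subject of this paper is the deficiency index problem for infinite \emph{quantum graphs}. If a metric graph $\cG$ has arbitrarily short edges, then its minimal Kirchhoff Laplacian $\bH_0$ may fail to be self-adjoint, and the deficiency indices $\Nr_\pm(\bH_0)$ count the boundary conditions which have to be imposed at infinity. For real ordinary differential operators of order $2n$ on a half-line the possible indices are known from Glazman's theorem \cite{gla}: they are exactly the integers from $n$ to $2n$. We ask what plays the role of these two numbers on a graph.

Most of what is known concerns the vanishing of the indices. A weighted graph Laplacian is essentially self-adjoint if every ray has infinite measure \cite{kl12}, or if every ray has infinite length in an intrinsic path metric \cite{hkmw}. The first criterion was carried over to metric graphs in \cite{ekmn}, and the second one extends to semibounded Schr\"odinger operators \cite{gks,kmn22}; see \cite{kn} for a systematic account. Nonzero indices have been studied mainly under structural assumptions, for instance for star-like graphs \cite{ikmw}, for trees and antitrees \cite{gs}, and for block Jacobi matrices \cite{ber,bm}.

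For general metric graphs, Kostenko, Mugnolo and Nicolussi \cite{kmn} proved that the Markovian extensions of $\bH_0$ are governed by the set $\gC_0(\cG)$ of \emph{graph ends of finite volume}, and that $\Nr_\pm(\bH_0)\ge\#\gC_0(\cG)$ (see also \cite{kn21}). They also found one antitree, a graph with a single end, on which all positive indices occur for suitable lengths. Hence the number of ends does not control the indices from above, and the question of a notion of boundary adapted to them was left open there.

We show that ends have to be counted with multiplicity, the multiplicity being their \emph{degree} in the sense of Halin \cite{hal}. The sum of these degrees is the maximal number $\gr(\cG_d)$ of disjoint rays in the underlying combinatorial graph $\cG_d$. Our main result states that, for \emph{every} infinite, connected, locally finite graph,
\begin{align}
\{\Nr_\pm(\bH_0)\mid \text{all edge lengths}\}&=\{k\mid 0\le k\le \gr(\cG_d)\},\label{eq:I1}\\
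\{\Nr_\pm(\bH_0)\mid \vol(\cG)<\infty\}&=\{k\mid \#\Omega(\cG_d)\le k\le \gr(\cG_d)\},\label{eq:I2}
\end{align}
where $k\in\Z_{\ge0}\cup\{\infty\}$ and $\Omega(\cG_d)$ is the set of ends. For example, on any Cayley graph of a group which is not virtually cyclic all indices occur, and all finite ones occur even when the Markovian extension is unique.

The proof rests on two theorems of independent interest. The first says that $k$ independent square summable solutions force $k$ \emph{disjoint} rays of finite intrinsic length. It holds for semibounded Hermitian matrices on locally finite graphs and, with a first order notion of length, without semiboundedness. The completeness criteria mentioned above are the case $k=1$. The second theorem computes the indices when the edges of a spanning forest are short compared with the other edges. Each tree of finite volume then acts as exactly one boundary point, and all self-adjoint extensions can be described, including those of infinite energy. For lacunary lengths this gives a formula which depends only on the \emph{order} of the edges by length:
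\begin{equation}\label{eq:I3}
\Nr_\pm(\bH_0)=\text{number of trees in the minimal spanning forest of }\cG .
\end{equation}
We do not claim a formula of this kind for arbitrary lengths.

Several of the ideas have relatives elsewhere. Disjoint paths control the ranks of response matrices of finite networks \cite{cim}. Trace arguments are a standard way to bound dimensions of spaces of harmonic functions \cite{li}. The trees of a minimal spanning forest govern the ground states of the highly disordered spin glass of Newman and Stein \cite{ns}. To the best of our knowledge, neither disjoint rays nor spanning forests have been related to deficiency indices before.

The article is organized as follows. Section~\ref{sec:QG} fixes the setting and reduces the problem to a difference equation. Section~\ref{sec:rays} contains the upper bounds (Theorems~\ref{th:menger} and~\ref{th:lapl}) and shows that for Schr\"odinger operators the bound is sharp on every metric graph (Theorem~\ref{th:schr}). Section~\ref{sec:forest} is devoted to spanning forests: we prove \eqref{eq:I3} (Theorem~\ref{th:msf}) and describe the self-adjoint extensions (Corollary~\ref{cor:ext}). In Section~\ref{sec:range} we establish \eqref{eq:I1} and \eqref{eq:I2} (Theorem~\ref{th:range}). Appendix~\ref{app:flow} provides the version of Menger's theorem used in Section~\ref{sec:rays}.

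\subsection*{Notation}
$\#S\in\Z_{\ge0}\cup\{\infty\}$ is the number of elements of a set $S$, and $\id_S$ is its indicator function. Dimensions also take values in $\Z_{\ge0}\cup\{\infty\}$. We write $z^\ast$ for the complex conjugate of $z$, and $\alpha\asymp\beta$ if $\alpha/\beta$ lies between two positive constants. $C_c(\cV)$ is the space of finitely supported functions on $\cV$. A function on $\cV$ \emph{vanishes at infinity} if its modulus exceeds any given $\varepsilon>0$ only on a finite set.

\section{Quantum graphs}\label{sec:QG}

\subsection{Combinatorial and metric graphs}
Let $\cG_d=(\cV,\cE)$ be a graph. We write $x\sim y$ for adjacent vertices and $\cE_x$ for the set of edges at $x$. An edge \emph{leaves} a set $S\subseteq\cV$ if exactly one of its endpoints lies in $S$. Unless stated otherwise, we assume the following.

\begin{hypothesis}\label{hyp}
$\cG_d$ is simple, connected, locally finite and infinite.
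\end{hypothesis}

Assigning a length $|e|\in(0,\infty)$ to each edge produces a metric graph $\cG$ with volume $\vol(\cG)=\sum_e|e|$ and \emph{star weight}
\[
m(x):=\sum_{e\in\cE_x}|e|,\qquad x\in\cV .
\]
Weights on $\cV$ are regarded as measures.

\subsection{Graph ends and disjoint rays}
A \emph{ray} is a one-sided infinite path with distinct vertices. Two rays are equivalent if no finite set of vertices separates their tails, and the equivalence classes form the set $\Omega(\cG_d)$ of \emph{ends}. An end has \emph{finite volume} if, for some finite set of vertices, the component of its complement containing the end has finite volume. The set of such ends is $\gC_0(\cG)$.

By \emph{the number of disjoint rays} with some property we mean the supremum of the sizes of finite families of pairwise vertex-disjoint rays with this property. The \emph{degree} of an end is the number of disjoint rays belonging to it. Inequivalent rays have disjoint tails, so the number of all disjoint rays is
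\[
\gr(\cG_d)=\sum_{\omega\in\Omega(\cG_d)}\deg(\omega).
\]
If $\gr(\cG_d)=\infty$, then there is an infinite family of disjoint rays by Halin's theorem (\cite{hal}, \cite[Theorem~8.2.5]{die}). For $p\colon\cE\to(0,\infty)$, the \emph{$p$-length} of a path is the sum of $p$ over its edges.

\subsection{Kirchhoff Laplacian}
The maximal Kirchhoff Laplacian $\bH$ acts in $L^2(\cG)$ as $f\mapsto-f''$. Its domain consists of all continuous, edgewise $H^2$ functions with $f,f''\in L^2(\cG)$ and
\begin{equation}\label{eq:kirch}
\sum_{e\in\cE_x}f_e'(x)=0,\qquad x\in\cV,
\end{equation}
where the derivatives point away from $x$. The minimal Laplacian $\bH_0$ is the closure of the restriction of $\bH$ to compactly supported functions. It is non-negative and $\bH_0^\ast=\bH$, so $\Nr_\pm(\bH_0)=\dim\ker(\bH+1)$. We denote its Friedrichs extension by $\bH_F$. We need the following results from \cite[Theorems~3.12, 4.1 and Corollary~5.5]{kmn}.

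\begin{theorem}[\cite{kmn}]\label{th:kmn}
Let $\cG$ be a metric graph.
\begin{enumerate}[(i)]
\item Every $f\in\dom(\bH_F)$ tends to zero along every ray.
\item $\Nr_\pm(\bH_0)\ge\#\gC_0(\cG)$. If $\gC_0(\cG)$ is finite, then equality holds if and only if $\dom(\bH)\subset H^1(\cG)$.
\item $\bH_0$ has a unique Markovian extension if and only if $\gC_0(\cG)=\emptyset$.
\end{enumerate}
\end{theorem}

\subsection{Deficiency indices}
Given weights $\mu\colon\cV\to(0,\infty)$ and $b\colon\cE\to(0,\infty)$, the weighted graph Laplacian is
\begin{equation}\label{eq:L}
(Lu)(x):=\frac1{\mu(x)}\sum_{y\sim x}b(x,y)\big(u(x)-u(y)\big).
\end{equation}
The corresponding minimal operator $L_0$ in $\ell^2(\cV;\mu)$ is non-negative, and its deficiency indices equal the dimension of
\[
\cN:=\{u\in\ell^2(\cV;\mu)\mid (L+1)u=0\}.
\]
We shall use the \emph{maximum principle}: if $(L+1)u=0$ on a finite set $S$, then $\max_S|u|\le\sup_{\cV\setminus S}|u|$. Indeed, $|u|$ cannot have a positive local maximum at a vertex of $S$. In particular, the Dirichlet problem on a finite set is uniquely solvable, and a solution on $\cV$ which vanishes at infinity is zero.

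The next lemma is a variant of the correspondence between metric and discrete graphs from \cite{ekmn}.

\begin{lemma}\label{lem:red}
Let $\cG$ be a metric graph and put
\begin{equation}\label{eq:bmu}
b(e):=\frac1{\sinh|e|},\qquad \mu(x):=\sum_{e\in\cE_x}\tanh\frac{|e|}2 .
\end{equation}
Then $u\mapsto u|_\cV$ is a bounded and boundedly invertible map of $\ker(\bH+1)$ onto $\cN$.
\end{lemma}

\begin{proof}
Let $u''=u$ on an edge $e$ of length $\ell$ with endpoints $x,y$. Then
\[
u_e'(x)=\frac{u(y)-u(x)}{\sinh\ell}-u(x)\tanh\frac\ell2,
\]
so \eqref{eq:kirch} is equivalent to $(L+1)u=0$. Splitting $u$ into its even and odd parts about the midpoint of $e$ gives
\[
4\int_e|u|^2=|u(x)+u(y)|^2\Big(1+\frac\ell{\sinh\ell}\Big)\tanh\frac\ell2+|u(x)-u(y)|^2\Big(1-\frac\ell{\sinh\ell}\Big)\coth\frac\ell2 .
\]
Both coefficients are comparable with $\tanh(\ell/2)$, uniformly in $\ell>0$. Summation over the edges yields $\|u\|_{L^2(\cG)}\asymp\|u\|_{\ell^2(\cV;\mu)}$.
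\end{proof}

\section{Deficiency indices and disjoint rays}\label{sec:rays}

\subsection{Upper bounds}
In the first theorem the graph is locally finite and at most countable, but need not be connected. Let $\mu\colon\cV\to(0,\infty)$, and let $a\colon\cV\times\cV\to\C$ satisfy $a(x,y)=a(y,x)^\ast$, with $a(x,y)=0$ unless $x=y$ or $x\sim y$. Set
\[
(Au)(x):=\frac1{\mu(x)}\sum_{y}a(x,y)u(y),
\]
and let $A_0$ be the closure of $A|_{C_c(\cV)}$ in $\ell^2(\cV;\mu)$. Its adjoint is given by $A$ on the maximal domain.

\begin{theorem}\label{th:menger}
Let $p\colon\cE\to(0,\infty)$ and assume one of the following conditions:
\begin{enumerate}[(i)]
\item $\sum_{y\sim x}|a(x,y)|\,p(x,y)\le\mu(x)$ for all $x\in\cV$;
\item $A_0$ is bounded from below and $\sum_{y\sim x}|a(x,y)|\,p(x,y)^2\le\mu(x)$ for all $x\in\cV$.
\end{enumerate}
Then $\Nr_\pm(A_0)$ do not exceed the number of disjoint rays of finite $p$-length.
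\end{theorem}

For Laplacians one can require more of the rays. A weight $p$ is called \emph{intrinsic} for \eqref{eq:L} if $\sum_{y\sim x}b(x,y)p(x,y)^2\le\mu(x)$ for all $x$. Such weights exist by local finiteness.

\begin{theorem}\label{th:lapl}
Let $p$ be an intrinsic weight for $L$. Then $\Nr_\pm(L_0)$ do not exceed the number of disjoint rays which have both finite $p$-length and finite $\mu$-measure.
\end{theorem}

\begin{corollary}\label{cor:kirch}
Let $\gr_m(\cG)$ be the number of disjoint rays $(x_n)$ in a metric graph $\cG$ with $\sum_n m(x_n)<\infty$. Then
\[
\#\gC_0(\cG)\le\Nr_\pm(\bH_0)\le\gr_m(\cG)\le\gr(\cG_d).
\]
\end{corollary}

\begin{proof}
The first inequality is Theorem~\ref{th:kmn}(ii). For the second one, apply Theorem~\ref{th:lapl} to the weights \eqref{eq:bmu}. A ray of finite $\mu$-measure meets only finitely many edges longer than $1$, so its $m$-measure is finite as well.
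\end{proof}

\begin{remark}
If there is no ray of the required kind, these statements are self-adjointness criteria. Theorem~\ref{th:menger}(i) then contains Carleman's test for Jacobi matrices, and Theorem~\ref{th:menger}(ii) becomes the discrete Glazman--Povzner--Wienholtz theorem \cite{gks,kmn22}. Corollary~\ref{cor:kirch} becomes the star metric criterion of \cite{ekmn}. Theorem~\ref{th:lapl} contains the criteria of both \cite{kl12} and \cite{hkmw}, and it allows each ray to satisfy either one.
\end{remark}

\subsection{Proof of Theorem~\ref{th:menger}}
By Menger's theorem, the absence of $k$ disjoint rays leads to separating sets with fewer than $k$ vertices. If only \emph{short} systems of rays are excluded, there is instead a family of cuts, many of which contain fewer than $k$ exceptional vertices. The following lemma makes this precise. It is proved in Appendix~\ref{app:flow}.

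\begin{lemma}\label{lem:cuts}
Let $F\subseteq\cV$ be finite, $k\ge1$ and $M>0$. Suppose there are no $k$ disjoint rays starting in $F$ of total $p$-length at most $M$. Then there are $\tau>0$ and functions $\varphi_\pm\colon\cV\to[0,\tau]$ with $\varphi_-\le\varphi_+$ such that:
\begin{enumerate}[(a)]
\item $\varphi_-=0$ on $F$, and $\varphi_-=\tau$ outside a finite set;
\item $\varphi_-(y)\le\varphi_+(x)+p(x,y)$ whenever $x\sim y$;
\item with $S_t:=\{x\mid\varphi_-(x)<t\le\varphi_+(x)\}$, the set $J:=\{t\in(0,\tau)\mid\#S_t<k\}$ has Lebesgue measure $|J|\ge M/k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:menger}]
In case (i) let $z=\I$ or $z=-\I$. In case (ii) we add a constant to $A$ so that $A_0\ge1$, and let $z=0$; then $\Nr_\pm(A_0)=\dim\ker(A_0^\ast)$. Let $U\subseteq\ker(A_0^\ast-z)$ be a subspace of finite dimension $k\ge1$. We have to find $k$ disjoint rays of finite $p$-length.

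Take an orthonormal basis $u_1,\dots,u_k$ of $U$ and put $w:=(\sum_j|u_j|^2)^{1/2}$. Then $|u|\le\|u\|w$ for $u\in U$, and $\sum_xw(x)^2\mu(x)=k$. Let $\nu=1$ in case (i) and $\nu=2$ in case (ii). By the assumption on $p$ and the inequality $2w(x)w(y)\le w(x)^2+w(y)^2$,
\begin{equation}\label{eq:schur}
\sum_x\sum_{y\sim x}|a(x,y)|\,p(x,y)^\nu\,w(x)w(y)\le k .
\end{equation}
Choose a finite set $F$ such that
\begin{equation}\label{eq:F}
\|u\id_F\|^2\ge\tfrac12\|u\|^2,\qquad u\in U .
\end{equation}
Suppose that the rays do not exist. Then Lemma~\ref{lem:cuts} applies with every $M>0$, and we obtain a contradiction by bounding $|J|$ in terms of $k$ alone.

For $t\in(0,\tau)$ the set $V_t:=\{x\mid\varphi_-(x)<t\}$ is finite and contains $F$. Both $V_t$ and $S_t$ are piecewise constant in $t$. For $t\in J$ the subspace
\[
U_t:=\{u\in U\mid u=0\text{ on }S_t\}
\]
is nontrivial, because $\#S_t<k$. If $t\le s$ and $x\sim y$, then property (b) gives
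\begin{equation}\label{eq:gap}
x\in V_t\setminus S_t,\quad y\notin V_s\quad\Longrightarrow\quad\varphi_+(x)<t\le s\le\varphi_+(x)+p(x,y).
\end{equation}

\emph{Case} (i). Let $t\in J$ and take a unit vector $u\in U_t$. In the identity
\[
z\|u\id_{V_t}\|^2=\sum_{x\in V_t}\sum_ya(x,y)u(y)u(x)^\ast
\]
the terms with $y\in V_t$ add up to a real number. Taking imaginary parts and using \eqref{eq:F}, we get
\[
\frac12\le\sum_{x\in V_t\setminus S_t}\ \sum_{y\notin V_t}|a(x,y)|\,w(x)w(y).
\]
By \eqref{eq:gap}, a given pair $(x,y)$ occurs here only for $t$ in an interval of length $p(x,y)$. Integration over $J$ and \eqref{eq:schur} yield $|J|\le2k$.

\emph{Case} (ii). Let $P_t$ be the orthogonal projection in $U$ onto $U_t$. The non-negative operator $\int_JP_t\,dt$ has trace at least $|J|$. Hence it has a unit eigenvector $u$ with eigenvalue $\Lambda\ge|J|/k$. Define
\[
v_t:=\Lambda^{-1}P_tu,\qquad f_t:=v_t\id_{V_t},\qquad f:=\int_Jf_t\,dt .
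\]
Then $f\in C_c(\cV)$. Moreover, $f=u$ on $F$, since $\int_Jv_t\,dt=u$. Therefore
\begin{equation}\label{eq:test}
\frac12\le\|f\|^2\le\langle Af,f\rangle=2\operatorname{Re}\iint_{t<s}\langle Af_s,f_t\rangle\,dt\,ds,
\end{equation}
where $t$ and $s$ run over $J$. Since $Av_s=0$, we have
\[
\mu(x)(Af_s)(x)=-\sum_{y\notin V_s}a(x,y)v_s(y),\qquad x\in V_s .
\]
For $t<s$ the function $f_t$ is supported in $V_t\setminus S_t\subseteq V_s$, and $|v_t|,|v_s|\le w/\Lambda$. Thus
\[
|\langle Af_s,f_t\rangle|\le\frac1{\Lambda^2}\sum_{x\in V_t\setminus S_t}\ \sum_{y\notin V_s}|a(x,y)|\,w(x)w(y).
\]
By \eqref{eq:gap}, a given pair $(x,y)$ occurs only for $(t,s)$ in a triangle of area $p(x,y)^2/2$. Now \eqref{eq:test} and \eqref{eq:schur} give $1/2\le k/\Lambda^2$, and hence $|J|\le k\sqrt{2k}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:lapl}}
Let $U\subseteq\cN$ have finite dimension $k\ge1$, and choose $u_j$, $w$ and $F$ as in the previous proof. By \eqref{eq:F}, each unit vector $u\in U$ satisfies $\max_F|u|\ge c:=(2\mu(F))^{-1/2}$. Put
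\[
\varepsilon:=\frac c{2\sqrt k},\qquad W:=\{x\mid w(x)>\varepsilon\}.
\]
Then $\mu(W)\le k/\varepsilon^2<\infty$, and $|u_j|\le\varepsilon$ outside $W$.

For a finite set $W'\subseteq W$, solve $(L+1)g=0$ on $W'$ with $g=u_j$ outside $W$ and $g=0$ on $W\setminus W'$. The maximum principle gives $|g|\le\varepsilon$. Exhausting $W$ and passing to a pointwise convergent subsequence, we obtain $g_j$ such that $|g_j|\le\varepsilon$, $(L+1)g_j=0$ on $W$, and $g_j=u_j$ outside $W$.

The functions $u_j-g_j$ vanish outside $W$ and solve the equation on $W$. They are square summable because $\mu(W)<\infty$. They are also linearly independent: for a unit vector $\alpha\in\C^k$ we have $|\sum_j\alpha_jg_j|\le c/2$ everywhere, while $|\sum_j\alpha_ju_j|\ge c$ at some vertex. Consequently, the restriction of the matrix of $L+1$ to $W\times W$ defines a minimal operator which is at least $1$ and has deficiency indices at least $k$. By Theorem~\ref{th:menger}(ii), the subgraph induced by $W$ contains $k$ disjoint rays of finite $p$-length. Their measure is at most $\mu(W)$.\qed

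\subsection{Schr\"odinger operators}
Let $q$ be a real function on a metric graph $\cG$ which is measurable and bounded on each edge. Let $\bH_{q,0}$ be the closure of $f\mapsto-f''+qf$, defined on the compactly supported functions in $\dom(\bH)$. Its adjoint $\bH_q$ is given by the same expression and the same vertex conditions on the maximal domain.

\begin{theorem}\label{th:schr}
The supremum of $\Nr_\pm(\bH_{q,0})$ over all $q$ for which $\bH_{q,0}$ is bounded from below equals the number of disjoint rays of finite length in $\cG$.
\end{theorem}

\begin{proof}
For the upper bound we may assume $\bH_{q,0}\ge1$. Subdividing edges, which does not affect the number of rays in question, we may also assume that $|e|^2\sup_e|q|\le1$ for all $e$. Since $1<\pi^2$, each function $f$ on $\cV$ has a unique continuous extension $\hat f$ solving $-\hat f''+q\hat f=0$ on the edges. Rescaling an edge $e$ with endpoints $x,y$ to unit length, we see that
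\[
\int_e|\hat f|^2\asymp|e|\big(|f(x)|^2+|f(y)|^2\big),\qquad|\hat f_e'(x)|\le C\,\frac{|f(x)|+|f(y)|}{|e|},
\]
with absolute constants. Define a real symmetric matrix by $\sum_ya(x,y)f(y)=-\sum_{e\in\cE_x}\hat f_e'(x)$, and take $\mu=m$. For $f\in C_c(\cV)$, integration by parts gives
\[
\langle Af,f\rangle=\int_\cG\big(|\hat f'|^2+q|\hat f|^2\big)\ge\|\hat f\|^2_{L^2(\cG)}\asymp\|f\|^2_{\ell^2(\cV;m)}.
\]
Thus $A_0$ is strictly positive. As $f\mapsto\hat f$ maps $\ker(A_0^\ast)$ onto $\ker(\bH_q)$, the two minimal operators have the same indices. It remains to apply Theorem~\ref{th:menger}(ii) with $p(e)=|e|/\sqrt C$.

Conversely, let $\cR_1,\dots,\cR_k$ be disjoint rays of finite length. Choose an edgewise smooth function $\psi\colon\cG\to(0,1]$ which equals $1$ on these rays and near all vertices. On the middle third of every other edge $e$ let $\psi$ be a constant $\varepsilon_e$. We can arrange that $\psi\in L^2(\cG)$ and $\sum\varepsilon_e^2|e|^{-3}<\infty$. For $q:=\psi''/\psi$ we have
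\[
-(\psi h)''+q\psi h=-\psi^{-1}(\psi^2h')',
\]
and in particular $\bH_{q,0}\ge0$.

Let $h$ be a smooth function of the arc length $t$ on one ray $\cR_j$ which vanishes near $t=0$ and equals either $1$ or $t$ beyond the first edge. Put $h=0$ on the other rays and at the remaining vertices. On each remaining edge let $h$ be constant on the two outer thirds, and interpolate by a fixed smooth profile on the middle third. Then $h$ is bounded, and $\psi h\in\dom(\bH_q)$ by the choice of $\psi$. This gives $2k$ functions in total.

For two of them, $f$ and $g$, we compute $\langle\bH_qf,g\rangle-\langle f,\bH_qg\rangle$ edge by edge. The edges outside the rays contribute zero, and the sum along each ray telescopes to the Wronskian of $f$ and $g$ on its tail. Hence this form is nondegenerate on the span of the $2k$ functions. They are therefore independent modulo $\dom(\bH_{q,0})$, and $\Nr_\pm(\bH_{q,0})\ge k$.
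\end{proof}

\section{Spanning forests and self-adjoint extensions}\label{sec:forest}

Throughout this section we assume that $\sup_e|e|<\infty$.

\subsection{Dominant forests}
A \emph{one-ended spanning forest} $\gF$ is a subgraph of $\cG_d$ which contains all vertices and whose components are infinite trees with exactly one end. Each vertex $x$ is the initial vertex of a unique ray $\cR_x$ in $\gF$. Let $e_x$ be the first edge of this ray and $x^+$ its second vertex. The set of descendants
\[
D(x):=\{y\in\cV\mid x\in\cR_y\}
\]
is finite, since otherwise it would contain a ray belonging to a second end of the tree. The only edge of $\gF$ leaving $D(x)$ is $e_x$. We denote by $\partial D(x)$ the set of all other edges leaving $D(x)$, and put
\begin{equation}\label{eq:eta}
\gamma(x):=m(D(x))^{1/2}+\sum_{e\in\partial D(x)}|e|^{-3/2},\qquad\eta(x):=\sum_{y\in\cR_x}|e_y|\,\gamma(y).
\end{equation}

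\begin{definition}
A one-ended spanning forest is \emph{dominant} if $\eta$ belongs to $\ell^2(\cV;m)$ and vanishes at infinity. A tree $\cT$ of the forest has \emph{finite volume} if $m(\cT)<\infty$. The set of trees of finite volume is denoted by $\gF_0$.
\end{definition}

These conditions are preserved when all lengths are multiplied by factors bounded above and below.

\begin{theorem}\label{th:forest}
If $\cG$ has a dominant forest $\gF$, then
\[
\Nr_\pm(\bH_0)=\#\gF_0 .
\]
More precisely, every $u\in\ker(\bH+1)$ has a limit $u(\cT)$ along the rays of each tree $\cT$. The map $u\mapsto(u(\cT))_{\cT\in\gF_0}$ is bounded and boundedly invertible from $\ker(\bH+1)$ onto the space $\cH:=\ell^2(\gF_0;m)$, in which $\cT$ has weight $m(\cT)$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem:red}. Since the lengths are bounded, $\mu\asymp m$ and $\sinh|e|\asymp|e|$. Let $\|\cdot\|$ be the norm of $\ell^2(\cV;m)$. Summing the equation $\mu\cdot(L+1)u=0$ over $D(x)$, we obtain
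\begin{equation}\label{eq:flux}
u(x^+)-u(x)=\sinh(|e_x|)\,\Phi_x(u),
\end{equation}
where
\[
\Phi_x(u):=\sum_{y\in D(x)}\mu(y)u(y)+\sum_{\substack{\{y,z\}\in\partial D(x)\\ y\in D(x)}}b(y,z)\big(u(y)-u(z)\big).
\]
Conversely, the equations \eqref{eq:flux} for all $x$ imply $(L+1)u=0$, because $\id_{\{x\}}=\id_{D(x)}-\sum_{y\colon y^+=x}\id_{D(y)}$.

At both endpoints of an edge $e$ we have $|u|\le|e|^{-1/2}\|u\|$. Together with the Cauchy--Schwarz inequality, this gives $|\Phi_x(u)|\le C\gamma(x)\|u\|$. Therefore
\[
(Ku)(x):=\sum_{y\in\cR_x}\sinh(|e_y|)\,\Phi_y(u)
\]
is well defined and satisfies $|(Ku)(x)|\le C'\eta(x)\|u\|$. Since $\gF$ is dominant, $K$ is a Hilbert--Schmidt operator in $\ell^2(\cV;m)$, and $Ku$ vanishes at infinity.

Equation \eqref{eq:flux} says that $u+Ku$ takes the same value at $x$ and at $x^+$. Hence $u\in\ell^2(\cV;m)$ belongs to $\cN$ if and only if $(I+K)u$ is constant on each tree. In this case the constant on $\cT$ is the limit of $u$ along the rays of $\cT$. The functions in $\ell^2(\cV;m)$ which are constant on each tree form a copy of $\cH$, so it remains to show that $I+K$ is invertible. If $(I+K)u=0$, then $u\in\cN$ and $u=-Ku$ vanishes at infinity. Thus $u=0$ by the maximum principle, and the Fredholm alternative completes the proof.
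\end{proof}

\subsection{Lacunary lengths}
Suppose that the edges are enumerated so that $|e_1|>|e_2|>\dots$ and $|e_n|\to0$. The (wired) \emph{minimal spanning forest} consists of those edges which are the shortest edge leaving some nonempty finite set of vertices (see \cite{lps}). It depends only on the enumeration.

\begin{theorem}\label{th:msf}
Suppose that
\begin{equation}\label{eq:lac}
\sum_{n\ge2}|e_n|\sum_{j<n}|e_j|^{-3/2}<\infty .
\end{equation}
Then the minimal spanning forest is dominant, and $\Nr_\pm(\bH_0)$ is the number of its trees.
\end{theorem}

For instance, \eqref{eq:lac} holds if $|e_{n+1}|\le|e_n|^\alpha$ for some $\alpha>3/2$ and all large $n$.

\begin{proof}
Each nonempty finite set of vertices is left by an edge of the minimal spanning forest $\gF$. Hence $\gF$ covers $\cV$ and has only infinite components. Every cycle and every double ray has a longest edge $e$. If $e$ leaves a finite set, then another, shorter edge of the cycle or double ray leaves it too, so $e\notin\gF$. Thus $\gF$ is a one-ended spanning forest.

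The shortest edge leaving $D(x)$ belongs to $\gF$ and therefore equals $e_x$. So all edges in $\partial D(x)$ are longer than $e_x$. Condition \eqref{eq:lac} implies $\vol(\cG)<\infty$, and the map $x\mapsto e_x$ is injective. It follows that $\sum_x|e_x|\gamma(x)<\infty$. In particular, $\eta$ is bounded and belongs to $\ell^2(\cV;m)$. If $Y\subset\cV$ is finite, then outside the finite set $\bigcup_{y\in Y}D(y)$ we have $\eta\le\sum_{y\notin Y}|e_y|\gamma(y)$. Hence $\eta$ vanishes at infinity. All trees have finite volume, and Theorem~\ref{th:forest} applies.
\end{proof}

\subsection{Description of self-adjoint extensions}
Let $\gF$ be a dominant forest. Every $f\in\dom(\bH)$ has a unique decomposition $f=f_F+u$ with $f_F\in\dom(\bH_F)$ and $u\in\ker(\bH+1)$. By Theorems~\ref{th:kmn}(i) and~\ref{th:forest}, $f$ has the limit $f(\cT)=u(\cT)$ along the rays of each tree $\cT$. Let $\cP\colon\cH\to L^2(\cG)$ assign to given boundary values the solution in $\ker(\bH+1)$ which attains them, and put
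\[
\Gamma_0f:=(f(\cT))_{\cT\in\gF_0},\qquad\Gamma_1f:=\cP^\ast(\bH+1)f .
\]

\begin{corollary}\label{cor:ext}
The self-adjoint extensions of $\bH_0$ are in one-to-one correspondence with the self-adjoint linear relations $\Theta$ in $\cH$. They are the restrictions of $\bH$ to the domains
\[
\{f\in\dom(\bH)\mid(\Gamma_0f,\Gamma_1f)\in\Theta\}.
\]
\end{corollary}

\begin{proof}
Write $f=f_F+\cP\Gamma_0f$ and $g=g_F+\cP\Gamma_0g$. Since $\bH_F$ is symmetric and $(\bH+1)\cP=0$,
\[
\langle\bH f,g\rangle-\langle f,\bH g\rangle=\langle\Gamma_1f,\Gamma_0g\rangle_\cH-\langle\Gamma_0f,\Gamma_1g\rangle_\cH .
\]
On $\ker(\bH+1)$ the map $\Gamma_0$ is onto and $\Gamma_1$ vanishes. On $\dom(\bH_F)$ the map $\Gamma_0$ vanishes and $\Gamma_1$ is onto, because $\cP$ is bounded from below. Hence $(\cH,\Gamma_0,\Gamma_1)$ is a boundary triplet for $\bH$, and the claim is the standard parametrization of self-adjoint extensions \cite[Chapter~14]{schm}.
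\end{proof}

Here $\gF_0$ may be infinite, and many trees may belong to the same end of $\cG_d$. Functions in $\dom(\bH)$ then take several boundary values at one end, which functions in $H^1(\cG)$ cannot do.

\section{The range of deficiency indices}\label{sec:range}

\subsection{Deficiency indices of a given graph}
We now come to the main result.

\begin{theorem}\label{th:range}
Let $\cG_d$ satisfy Hypothesis~\ref{hyp} and let $k\in\Z_{\ge0}\cup\{\infty\}$.
\begin{enumerate}[(i)]
\item There are edge lengths with $\Nr_\pm(\bH_0)=k$ if and only if $k\le\gr(\cG_d)$.
\item There are edge lengths with $\vol(\cG)<\infty$ and $\Nr_\pm(\bH_0)=k$ if and only if $\#\Omega(\cG_d)\le k\le\gr(\cG_d)$.
\item If $\cG_d$ has exactly one end and its degree is infinite, then there are edge lengths with $\vol(\cG)=\infty$ and $\Nr_\pm(\bH_0)=k$.
\end{enumerate}
\end{theorem}

Notice that one cannot simply decouple $k$ rays from the rest of the graph. An edge has mass $|e|$ and conductance $1/|e|$, so an edge of small mass is always a strong coupling.

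Before the proof we record some consequences. The first one follows from part (ii) and Theorem~\ref{th:kmn}(ii). It identifies the graphs on which the description of finite energy extensions in \cite[Section~6]{kmn} covers all self-adjoint extensions.

\begin{corollary}
Suppose $\cG_d$ has finitely many ends. Then $\dom(\bH)\subset H^1(\cG)$ holds for all edge lengths of finite total volume if and only if every end has degree one.
\end{corollary}

\begin{corollary}
Let $\cG_d$ be any Cayley graph of a finitely generated group which is not virtually cyclic. Then every $k\in\Z_{\ge0}\cup\{\infty\}$ occurs as $\Nr_\pm(\bH_0)$. Every finite $k$ occurs for edge lengths such that $\bH_0$ has a unique Markovian extension.
\end{corollary}

\begin{proof}
The space of ends is either a point or a Cantor set \cite{hop}. In the first case the end has infinite degree \cite[Proposition~5.6]{tho}, and we apply Theorems~\ref{th:range}(iii) and~\ref{th:kmn}(iii). In the second case we use Theorem~\ref{th:range}(i). If $k$ is finite, then $\gC_0(\cG)$ is a finite open subset of a Cantor set and hence is empty.
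\end{proof}

\begin{example}
For $\Z$ with generators $\pm1,\dots,\pm s$, both ends have degree $s$. The indices in finite volume are therefore exactly $2,3,\dots,2s$. An antitree with sphere numbers $s_n$ has one end, of degree $\liminf s_n$. The case $s_n=n+1$ of Theorem~\ref{th:range} gives \cite[Theorem~7.1]{kmn}.
\end{example}

\subsection{Construction of dominant forests}
An edge is \emph{pendant} if one of its endpoints is a leaf of $\cG_d$, that is, a vertex of degree one. Given a one-ended spanning forest, we call an edge \emph{free} if it is pendant or does not belong to the forest.

\begin{lemma}\label{lem:short}
Let $\gF$ be a one-ended spanning forest. Assign lengths in $(0,1]$ to the free edges so that the sum of $|e|^4$ over the pendant edges is finite. Then the other edges can be given lengths of finite sum which make $\gF$ dominant. Consequently, $\Nr_\pm(\bH_0)$ is the number of trees for which the incident free edges have finite total length.
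\end{lemma}

\begin{proof}
Choose $\theta\colon\cV\to(0,1)$ with $\sum_x\theta(x)\deg(x)\le1$. If all lengths are at most $1$, then
\[
\gamma(y)\le\bar\gamma(y):=\Big(\sum_{x\in D(y)}\deg(x)\Big)^{1/2}+\sum_{e\in\partial D(y)}|e|^{-3/2},
\]
and $\bar\gamma(y)\ge1$ depends only on the lengths of free edges. The edges which are not free are the $e_y$ with $y$ not a leaf. For these we set
\[
|e_y|:=\frac{\theta(y)}{\bar\gamma(y)}\min_{x\in D(y)}\theta(x).
\]
Their sum is at most $1$. If $x$ is not a leaf, then $\eta(x)\le\theta(x)$. If $x$ is a leaf, then $m(x)=|e_x|$ and $\eta(x)\le\theta(x)+|e_x|^{3/2}$. Since $m\le\deg$, the function $\eta$ lies in $\ell^2(\cV;m)$ and vanishes at infinity. The last claim follows from Theorem~\ref{th:forest}.
\end{proof}

\begin{lemma}\label{lem:trees}
\begin{enumerate}[(a)]
\item Any family of disjoint rays in $\cG_d$ is contained in a one-ended spanning forest in which these rays lie in different trees.
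\item Let $\cR_1,\dots,\cR_k$ be disjoint rays, $1\le k<\infty$. There are disjoint one-ended trees $\cT_j\supseteq\cR_j$ with the following property. Each component of $\cG_d\setminus\bigcup_j\cT_j$ is infinite, is left by only finitely many edges, and contains no ray equivalent to one of the $\cR_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend the family to a maximal one. The components of its complement contain no rays and are thus finite. Choose a spanning tree in each of them and attach it by one edge to one of the rays. Every ray becomes a one-ended tree, by local finiteness.

(b) We define sets $\cV=Z_0\supset Z_1\supset\dots$ with three properties: finitely many edges leave $Z_n$; each $\cR_j$ meets $Z_n$ in a tail; and each component of $Z_n$ contains one of these tails. Given $Z_n$, we build a finite set $X_n\subset Z_n$ in four steps.
\begin{itemize}
\item Take the vertices of $Z_n$ which have a neighbor outside $Z_n$.
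\item Add paths in $Z_n$ joining these vertices to the rays.
\item Add ray vertices so that each tail $\cR_j\cap Z_n$ is met in a nonempty initial segment.
\item Add the finite components of the rest of $Z_n$.
\end{itemize}
Every vertex of $X_n$ is then joined to one of the rays by a path in $X_n$. Let $Z_{n+1}$ be the union of those components of $Z_n\setminus X_n$ which contain a tail of some $\cR_j$. Each of the other components is infinite and has all its neighbors in $X_n$. It therefore contains no ray equivalent to one of the $\cR_j$.

The combinatorial distance from $X_0$ to $Z_n$ is at least $n$, so $\bigcap_nZ_n=\emptyset$. Hence the components just discarded, for all $n$, are exactly the components of $\cV\setminus\bigcup_nX_n$. Finally, cover each $X_n$ by disjoint finite trees, each containing exactly one vertex of the rays. Attaching these trees to the rays gives $\cT_1,\dots,\cT_k$.
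\end{proof}

\subsection{Proof of Theorem~\ref{th:range}}
The conditions in (i) and (ii) are necessary by Corollary~\ref{cor:kirch}. We prove that they are sufficient.

Observe first that if $k\le\gr(\cG_d)$ is finite, then any set of at most $k$ ends is represented in some family of $k$ disjoint rays. Indeed, a missing end contains a ray disjoint from a given family. After adding it, we can remove a ray which is not the only representative of one of the prescribed ends.

(ii) If $k$ is finite, choose $k$ disjoint rays representing all ends. Every infinite connected subgraph contains a ray, so the trees from Lemma~\ref{lem:trees}(b) cover $\cV$. If $k=\infty$, then Halin's theorem and Lemma~\ref{lem:trees}(a) provide a one-ended spanning forest with infinitely many trees. In both cases we give the free edges summable lengths and apply Lemma~\ref{lem:short}.

(i) For $k=0$ take all lengths equal to $1$. The case $k=\infty$ is covered by (ii), so let $1\le k<\infty$. Call a ray \emph{bare} if all its vertices have degree two in $\cG_d$, and call an end bare if it contains such a ray.

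Suppose there are at least $k$ bare ends. Choose $k$ disjoint bare rays, give their edges summable lengths less than $1$, and give all other edges length $1$. Then $\#\gC_0(\cG)\ge k$. A ray of finite $m$-measure shares a tail with one of the chosen rays, so $\gr_m(\cG)\le k$. Now Corollary~\ref{cor:kirch} gives $\Nr_\pm(\bH_0)=k$.

Otherwise, choose $k$ disjoint rays representing all bare ends, and let $\cT_1,\dots,\cT_k$ be given by Lemma~\ref{lem:trees}(b). Apply Lemma~\ref{lem:trees}(a) to each component of their complement. We obtain a one-ended spanning forest with additional trees $\cT^1,\cT^2,\dots$. Assign lengths to the free edges as follows.
\begin{itemize}
\item Edges outside the forest with no endpoint in $\cT_1\cup\dots\cup\cT_k$ get length $1$.
\item The pendant edges in $\cT^j$ get the lengths $2^{-j}/i$, $i=1,2,\dots$
\item The remaining free edges get summable lengths in $(0,1]$.
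\end{itemize}
Lemma~\ref{lem:short} applies, and $\cT_1,\dots,\cT_k$ have finite volume.

It remains to check that each $\cT^j$ has infinite volume. Only finitely many edges join it to $\cT_1\cup\dots\cup\cT_k$. So if it meets infinitely many edges outside the forest, then it meets infinitely many edges of length $1$. Suppose it meets only finitely many. Its rays do not belong to a bare end and thus contain infinitely many vertices of degree at least three. Almost all of these are branching vertices of $\cT^j$. Hence $\cT^j$ has infinitely many leaves, and almost all of them are leaves of $\cG_d$. The lengths of its pendant edges therefore have infinite sum. Thus $\Nr_\pm(\bH_0)=k$.

(iii) If $k$ is finite, Lemma~\ref{lem:trees}(b) gives a one-ended spanning forest with $k+2$ trees. Since $\cG_d$ has only one end, some two of them are joined by infinitely many edges. Give these edges length $1$ and the other free edges summable lengths. Exactly $k$ trees then have finite volume, and Lemma~\ref{lem:short} applies.

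If $k=\infty$, take a one-ended spanning forest with infinitely many trees. Any fixed tree is left by infinitely many edges. Select infinitely many of them, ending either all in the same tree or in pairwise different trees. Give the selected edges length $1$ and the other free edges summable lengths. Then $\vol(\cG)=\infty$, and all but at most two trees have finite volume. Lemma~\ref{lem:short} gives $\Nr_\pm(\bH_0)=\infty$.\qed

\appendix

\section{Disjoint paths of minimal length}\label{app:flow}

We derive Lemma~\ref{lem:cuts} from the integrality and duality theorems for minimum cost flows \cite[Chapter~9]{amo}. Consider a finite directed network with non-negative costs, in which each arc has capacity $1$ or $\infty$, and suppose that it admits a flow of value $k\in\Z_{\ge1}$ from a source $\alpha$ to a sink $\beta$. Then the minimal cost of such a flow is attained by an integer flow. It equals the maximum of
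\[
k\pi(\beta)-\sum_{\text{arcs }i\to j\text{ of capacity }1}\big(\pi(j)-\pi(i)-\mathrm{cost}(i,j)\big)_+
\]
over all real functions $\pi$ on the nodes such that $\pi(\alpha)=0$ and $\pi(j)-\pi(i)\le\mathrm{cost}(i,j)$ on all arcs $i\to j$ of infinite capacity.

\begin{proof}[Proof of Lemma~\ref{lem:cuts}]
There is a finite set $Y\supseteq F$ for which no $k$ disjoint paths from $F$ to $\cV\setminus Y$ have total $p$-length at most $M$. Otherwise we could take such paths for larger and larger combinatorial neighborhoods $Y$ of $F$. By local finiteness, a diagonal argument would then produce the rays excluded by assumption. Let $B$ be the set of vertices outside $Y$ with a neighbor in $Y$.

Form a network with nodes $\alpha$, $\beta$ and $x_{\rm in},x_{\rm out}$ for $x\in Y\cup B$. The arcs $x_{\rm in}\to x_{\rm out}$ have capacity $1$ and cost $0$. The following arcs have infinite capacity:
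\begin{itemize}
\item $\alpha\to x_{\rm in}$ for $x\in F$ and $x_{\rm out}\to\beta$ for $x\in B$, with cost $0$;
\item $x_{\rm out}\to y_{\rm in}$ for $x\in Y$ and $y\sim x$, with cost $p(x,y)$;
\item $\alpha\to\beta$, with cost $M$.
\end{itemize}
An integer flow of value $k$ either uses the last arc or contains $k$ disjoint paths from $F$ to $B$. The minimal cost is therefore at least $M$. Let $\pi$ be a maximizer of the dual problem and put $\tau:=\pi(\beta)$. Then
\begin{equation}\label{eq:dual}
\sum_{x\in Y\cup B}\big(\pi(x_{\rm out})-\pi(x_{\rm in})\big)_+\le k\tau-M,
\end{equation}
and in particular $\tau>0$. Write $[s]:=\min\{\max\{s,0\},\tau\}$ and define
\[
\varphi_-(x):=[\pi(x_{\rm in})],\qquad\varphi_+(x):=\max\{[\pi(x_{\rm in})],[\pi(x_{\rm out})]\},\qquad x\in Y\cup B .
\]
Put $\varphi_\pm:=\tau$ elsewhere. The constraints on $\pi$ give $\varphi_-=0$ on $F$ and $\varphi_+=\tau$ on $B$. This proves (a), and also (b) for $x\notin Y$. For $x\in Y$, property (b) follows from the constraint on the arc $x_{\rm out}\to y_{\rm in}$, since $[\,\cdot\,]$ is nondecreasing and $1$-Lipschitz. For the same reason, \eqref{eq:dual} implies
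\[
k(\tau-|J|)\le\int_0^\tau\#S_t\,dt=\sum_x\big(\varphi_+(x)-\varphi_-(x)\big)\le k\tau-M,
\]
which proves (c).
\end{proof}

\end{document}
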